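\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem*{Th*}{Theorem}
\newtheorem*{Cor*}{Corollary}
\newtheorem{Th}{Theorem}[section]
\newtheorem{Prop}[Th]{Proposition}
\newtheorem{Lem}[Th]{Lemma}
\newtheorem{Cor}[Th]{Corollary}
\theoremstyle{definition}
\newtheorem{Def}[Th]{Definition}
\newtheorem{Par}[Th]{}
\theoremstyle{remark}
\newtheorem{Rem}[Th]{Remark}
\numberwithin{equation}{section}

\newcommand\ger{\mathfrak}
\newcommand\CC{\mathbb C}
\newcommand\eps{\varepsilon}
\newcommand\cW{\mathcal W}
\newcommand\cK{\mathcal K}
\newcommand\bC{\mathbf C}
\newcommand\bW{\mathbf W}
\newcommand\gh{{\mathrm{gh}}}
\DeclareMathOperator\str{str}
\DeclareMathOperator\ad{ad}
\DeclareMathOperator\gr{gr}
\DeclareMathOperator\sdim{sdim}

\begin{document}

\title[Chiral Harish-Chandra isomorphism]{The chiral Harish-Chandra isomorphism\\ for symmetric superpairs}
\author{Claude}
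\date{Autonomous unpublished manuscript}

\keywords{Harish-Chandra isomorphism, symmetric superspace, vertex algebra, BRST reduction, $W$-algebra, singlet algebra}
\subjclass[2020]{Primary 17B69. Secondary 17B20, 53C35}

\begin{abstract}
A symmetric pair of Lie superalgebras with vanishing anomaly determines a vertex algebra, the chiral analogue of the algebra of invariant differential operators. We prove a Harish-Chandra isomorphism for it, provided that no restricted root is isotropic, which is automatic away from the critical level. The image lies in the Heisenberg algebra of a Cartan subspace, and is cut out by a Virasoro algebra at each even wall and a singlet algebra at each odd wall. For ordinary symmetric spaces, we obtain the principal $W$-algebra of the restricted root system, at a level fixed by the root multiplicities.
\end{abstract}

\maketitle

\section{Introduction}

Harish-Chandra's theorem \cite{HC} identifies the algebra $D(X)^G$ of invariant differential operators on a symmetric space $X=G/K$ with the Weyl group invariants on a Cartan subspace. It has been extended in two directions.

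The first leads to symmetric superspaces, which occur as targets of supersymmetric $\sigma$-models. The group type was treated by Kac and Gorelik \cite{Ka,Go}, and pairs of even type by Alldridge \cite{Al}. Recently, Reif, Sahi, Serganova and Sherman \cite{RSSS} put the image into closed form. Besides Weyl group invariance, the eigenvalues satisfy equations $f(\lambda+r\alpha)=f(\lambda-r\alpha)$ along the odd walls, which these authors regard as somewhat mysterious.

The second direction leads to loop groups and vertex algebras. Feigin and Frenkel \cite{FF} identified the centre of an affine vertex algebra at the critical level with a commutative $W$-algebra. This is a theorem about the group type; for its super version, see \cite{AFN,MNR}. To our knowledge, no such theorem has been available for other symmetric spaces, graded or not. We prove one here. The answer is in general non-commutative, and it accounts for the equations along the odd walls.

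To state it, let $(\ger g,\ger k,\theta)$ be a reductive symmetric superpair of even type, with invariant form $(\cdot,\cdot)$, even Cartan subspace $\ger a$ and restricted roots $\Sigma$. The algebra $D(X)^G$ is the quantum Hamiltonian reduction of $\ger U(\ger g)$ by $\ger k$. Its chiral analogue $\cW(\ger g,\ger k)$ is the degree zero BRST cohomology of the affine vertex algebra $V^\kappa(\ger g)$ with respect to $\ger k[t,t^{-1}]$. Write $\kappa$ as the critical level plus $\nu(\cdot,\cdot)$. The BRST operator squares to zero exactly when
\[
\str_{\ger g}(\theta\ad x\ad y)=-2\nu(x,y)\quad\text{for all }x,y\in\ger k\ .
\]
If this holds for some $\nu\in\CC$, we call the pair \emph{anomaly-free}. This is so whenever $\ger k$ is simple. Let $\pi$ be the Heisenberg vertex algebra of $\ger a$ for the form $\nu(\cdot,\cdot)$.

\begin{Th*}
Let $(\ger g,\ger k,\theta)$ be anomaly-free, and assume that no restricted root is isotropic, which is automatic if $\nu\neq0$. The projection defined by an Iwasawa decomposition is an isomorphism of vertex algebras
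\[
\Gamma:\cW(\ger g,\ger k)\longrightarrow J(\ger a)\subset\pi\ .
\]
The subalgebra $J(\ger a)$ is given by one explicit condition at each wall. At a wall containing an even root, the condition is defined by a Virasoro algebra. At a wall whose root space has dimension $0|2q$, it is defined by the singlet algebra $W(2,2q+1)$.
\end{Th*}

The definition of $J(\ger a)$ is given in \ref{def:J}. The zero modes of the two generators of the singlet algebra generate precisely the solutions of the equations of \cite{RSSS} at the corresponding wall (Remark \ref{rem:zero}). In the absence of odd walls, we obtain the following.

\begin{Cor*}
Assume in addition that $\Sigma$ is reduced and irreducible, spans $\ger a^*$, and that no root space is purely odd. Let $m$ be the superdimension of the long root spaces. Then $\cW(\ger g,\ger k)$ is the principal $W$-algebra of the simple Lie algebra with root system $\Sigma$, at the level $k$ given by
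\[
k+h^\vee=1-\tfrac m2\ .
\]
\end{Cor*}

For the group type, $m=2$, and we get the critical level of \cite{FF}. For a simply laced Lie algebra with its Chevalley involution, $m=1$ and $\kappa$ is the level $2-h^\vee$. By Feigin--Frenkel duality, the reduction by $\ger k$ then agrees with the Drinfeld--Sokolov reduction at that same level. Section \ref{s:W} lists the other cases, and shows that for $(\ger{gl}(m|2n),\ger{osp}(m|2n))$, the image contains the Miura generators of a corner vertex algebra \cite{PR}.

For Lie algebras, the same reduction applied to the chiral differential operators on $G$ \cite{AG} is the standard construction of chiral differential operators on homogeneous spaces \cite{GMS}. This motivates the definition of $\cW(\ger g,\ger k)$, but we shall not use it. Related commutants in $\beta\gamma$-systems were computed by arc space methods in \cite{LSS}.

As in \cite{Al,RSSS}, the image is bounded from above by a reduction to rank one. In those papers, surjectivity comes from Chevalley's restriction theorem \cite{AHZ} and symmetrisation. This route is closed to us, since the symmetrisation of a classical invariant need not be a BRST cocycle. Instead, we adapt Kac's idea \cite{Ka,Go} of constructing an invariant with rational coefficients and then showing that it has no poles. After preparations in Section \ref{s:pairs}, we expand the BRST complex about a point of $\ger a^*$ in Section \ref{s:descent}. There we show that its cohomology depends only on the centraliser of that point. Poles occur in codimension one, so only the walls matter. These are computed in Section \ref{s:hc}, where we also prove the main result (Theorem \ref{th:main}). Appendix \ref{s:app} collects the facts on ghosts that we use.

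We do not treat isotropic roots at $\nu=0$, which excludes the group type for most Lie superalgebras. In the presence of odd walls in higher rank, we describe the image by its defining conditions, and do not determine a complete set of generators.

\section{Anomaly-free superpairs}\label{s:pairs}

\subsection{Restricted roots and walls}

\begin{Par}
Throughout, $\ger g$ is a finite-dimensional complex Lie superalgebra with reductive even part, and $\theta$ is an even involution with eigenspaces $\ger k$ and $\ger p$. We fix a non-degenerate even supersymmetric form $(\cdot,\cdot)$, invariant under $\ger g$ and $\theta$. We also fix an even subspace $\ger a\subset\ger p$ which acts semi-simply on $\ger g$ and is its own centraliser in $\ger p$. Thus,
\[
\ger g=\ger m\oplus\ger a\oplus\bigoplus\nolimits_{\alpha\in\Sigma}\ger g^\alpha\ ,\quad\ger m\subset\ger k\ .
\]
We assume that $\Sigma$ is rational on a $\mathbb Q$-form $\ger a_{\mathbb Q}$ of $\ger a$. This holds if $\ger g$ is a direct sum of basic classical, general linear and reductive summands.

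Let $m_\alpha=\sdim\ger g^\alpha$, and define $h_\alpha\in\ger a$ by $(h_\alpha,h)=\alpha(h)$. If $(\alpha,\alpha)\neq0$, let $a_\alpha=h_\alpha/(\alpha,\alpha)$. Following \cite{RSSS}, we call $\alpha$ \emph{singular} if $\ger g^\beta$ is purely odd for all $\beta\in\Sigma\cap\CC\alpha$, and \emph{regular} otherwise.
\end{Par}

\begin{Par}\label{par:levi}
Let $h\in\ger a_{\mathbb Q}$, scaled so that its eigenvalues are integers. Then $\ger g=\theta\ger u\oplus\ger l\oplus\ger u$, where $\ger l$ is the centraliser of $h$ and $\ger u$ is the sum of the positive eigenspaces. We call $(\ger l,\ger k_{\ger l})$, $\ger k_{\ger l}=\ger k\cap\ger l$, a \emph{Levi subpair}.

If no root vanishes on $h$, then $\Phi=\{\alpha\mid\alpha(h)>0\}$ is a \emph{positive system}. In this case we write $\ger n=\ger u$, and have $\ger g=\ger k\oplus\ger a\oplus\ger n$.

A root $\alpha\in\Phi$ is \emph{simple} if $\ker\alpha$ is a wall of the chamber of $\Phi$ and $\alpha$ is the first root on its ray. The positive system on the other side of this wall is denoted $\Phi^\alpha$. A generic $h$ in the wall has the centraliser
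\[
\ger l_\alpha=\ger m\oplus\ger a\oplus\bigoplus\nolimits_{\beta\in\Sigma\cap\CC\alpha}\ger g^\beta\ ,
\]
and the roots of the corresponding $\ger u$ lie in $\Phi\cap\Phi^\alpha$. Any two positive systems are joined by a sequence of wall crossings, and every $\ker\alpha$ is a wall of some chamber.
\end{Par}

\begin{Def}
Let $B_{\ger g}(x,y)=\str_{\ger g}(\ad x\ad y)$. The pair is \emph{anomaly-free}, with parameter $\nu\in\CC$, if
\begin{equation}\label{eq:anomaly}
\str_{\ger g}(\theta\ad x\ad y)=-2\nu(x,y)\quad\text{for all }x,y\in\ger k\ .
\end{equation}
Equivalently, the form $\kappa=\kappa_{\ger g}=-\frac12B_{\ger g}+\nu(\cdot,\cdot)$ restricts to $-B_{\ger k}$ on $\ger k$. We assume this from now on.
\end{Def}

\begin{Lem}\label{lem:levi}
Every Levi subpair is anomaly-free with the same $\nu$, and
\[
\kappa_{\ger l}(x,y)=\kappa_{\ger g}(x,y)+\str_{\theta\ger u}(\ad x\ad y)\quad\text{for all }x,y\in\ger l\ .
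\]
\end{Lem}

\begin{proof}
Since $\theta$ exchanges $\ger u$ and $\theta\ger u$, these do not contribute to \eqref{eq:anomaly} for $x,y\in\ger k_{\ger l}$. As they are dual $\ger l$-modules, they contribute equally to $B_{\ger g}|_{\ger l}$.
\end{proof}

For singular roots, the structure described in the next lemma was worked out in \cite{Al}.

\begin{Lem}\label{lem:walls}
Let $\alpha\in\Sigma$.
\begin{enumerate}
\item If $(\alpha,\alpha)=0$, then $\alpha$ is singular and $\nu=0$.
\item If $\alpha$ is singular and $(\alpha,\alpha)\neq0$, then $\Sigma\cap\CC\alpha=\{\pm\alpha\}$.
\item Let $(\alpha,\alpha)\neq0$, $\Sigma\cap\CC\alpha=\{\pm\alpha\}$ and $\dim\ger g^\alpha=r|2q$. Then $\ger l_\alpha=\ger s\oplus\ger s^\perp$ is a sum of $\theta$-stable ideals, where $\ger s^\perp\subset\ger m\oplus\ker\alpha$ and
\[
(\ger s,\ger s\cap\ger k)\cong\bigl(\ger{osp}(r+2|2q),\ger{osp}(r+1|2q)\bigr)\ .
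\]
Moreover, $\nu(a_\alpha,a_\alpha)=2-m_\alpha$.
\end{enumerate}
\end{Lem}

\begin{proof}
The form $\langle e,e'\rangle=(e,\theta e')$ on $\ger g^\alpha$ is non-degenerate and supersymmetric, and
\[
[e,\theta e']=\langle e,e'\rangle h_\alpha+M(e,e')
\]
for a super skew-symmetric map $M$ with values in $\ger m$.

Suppose that $(\alpha,\alpha)=0$ and that $\ger g^\alpha$ has non-zero even part. Take an even $e$ with $\langle e,e\rangle\neq0$. Then $e$, $\theta e$, $h_\alpha$ span a Heisenberg algebra, so $\ad h_\alpha$ is nilpotent. Being semi-simple, it vanishes. Thus $h_\alpha$ is central and lies in the derived algebra of the reductive even part, which is impossible. Hence, isotropic roots are singular.

Now let $\alpha$ be singular, or $\Sigma\cap\CC\alpha=\{\pm\alpha\}$. Then $\ger g^\alpha$ is Abelian, and $\ger g^{\pm\alpha}$ commute with the other root spaces of $\ger l_\alpha$. So $\ger s=\ger g^{-\alpha}\oplus[\ger g^\alpha,\ger g^{-\alpha}]\oplus\ger g^\alpha$ is a $\theta$-stable ideal of $\ger l_\alpha$. The expression $[[e,\theta e'],e'']$ is supersymmetric in $e,e''$. Together with the skew-symmetry of $M$, this determines it:
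\begin{equation}\label{eq:triple}
[[e,\theta e'],e'']=(\alpha,\alpha)\bigl(\langle e,e'\rangle e''+\langle e',e''\rangle e-\langle e,e''\rangle e'\bigr)\ ,
\end{equation}
with the usual signs for odd elements.

If $(\alpha,\alpha)=0$, then $\ger s$ is nilpotent. The left side of \eqref{eq:anomaly} for $\ger l_\alpha$ then vanishes on $\ger s\cap\ger k$, whereas $(\cdot,\cdot)$ does not. This proves (1). If $(\alpha,\alpha)\neq0$, then $h_\alpha\in\ger s$ commutes with no root space of $\ger l_\alpha$, which proves (2).

In the situation of (3), Equation \eqref{eq:triple} shows that $M$ identifies $\bigwedge^2\ger g^\alpha$ with $\ger{osp}(r|2q)$, and that $\ger s$ is the conformal superalgebra $\ger{osp}(r+2|2q)$ of $\ger g^\alpha$. On $\ger s$, the form $(\cdot,\cdot)$ is a non-zero multiple of the supertrace form $\str$ of the defining module. We have $B_{\ger s}=m_\alpha\str$ and $B_{\ger s\cap\ger k}=(m_\alpha-1)\str$. Hence, $\nu(\cdot,\cdot)=(1-\frac12m_\alpha)\str$ on $\ger s$. Finally, $\str(a_\alpha^2)=2$.
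\end{proof}

\subsection{The reduction and the Harish-Chandra projection}

\begin{Par}
For a subspace $\ger q\subset\ger g$, let $L_{\ger q}=t^{-1}\ger q[t^{-1}]$. The affine vertex algebra $V=V^\kappa(\ger g)$ is $\ger U(L_{\ger g})$ as a vector space. Let $C=V\otimes\Lambda(\ger k)$ be the BRST complex, with ghosts $b(x)$, $c^i$ and differential $d=Q_{(0)}$, \emph{cf.}~Appendix \ref{s:app}. We define the vertex algebra
\[
\cW(\ger g,\ger k)=H^0(C,d)\ .
\]
Lemma \ref{lem:reduced} below shows that taking the ghost-free component of a cocycle embeds $\cW(\ger g,\ger k)$ into $V/L_{\ger k}V$.

Let $\pi$ be the Heisenberg vertex algebra generated by $\ger a$, with $[h_\lambda h']=\nu(h,h')\lambda$. As a vector space, it is $S(L_{\ger a})$. We filter $V$, $C$ and $\pi$ by the number of factors from $L_{\ger g}$, and denote this filtration by $F_j$.
\end{Par}

\begin{Par}\label{par:gamma}
Let $\ger l,\ger u$ be as in \ref{par:levi}, and $V_{\ger l}=V^{\kappa_{\ger l}}(\ger l)$. Choose $\ger n\supset\ger u$. By the Poincar\'e--Birkhoff--Witt theorem, $V/L_{\ger k}V=\ger U(L_{\ger a\oplus\ger n})$. The homomorphism $\ger a\oplus\ger n\to\ger a\oplus(\ger n\cap\ger l)$ with kernel $\ger u$ induces a linear map
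\[
\Gamma^{\ger l}:V/L_{\ger k}V\longrightarrow V/\bigl(L_{\ger k}V+\ger U(L_{\ger g})L_{\ger u}\bigr)=V_{\ger l}/L_{\ger k_{\ger l}}V_{\ger l}\ .
\]
It depends on $\ger u$, but not on $\ger n$. For $\ger u=\ger n$, it takes values in $\pi$ and is denoted $\Gamma_\Phi$. If $\Gamma_{\Phi\cap\ger l}$ is the corresponding map for $\ger l$, then clearly
\begin{equation}\label{eq:trans}
\Gamma_\Phi=\Gamma_{\Phi\cap\ger l}\circ\Gamma^{\ger l}\ .
\end{equation}
\end{Par}

\begin{Lem}\label{lem:sug}
Let $\Omega=\sum_iy^i_{(-1)}y_i\in V$, where $y_i$, $y^i$ are dual bases of $\ger g$. Then $\Omega+2\nu T^\gh$ is a cocycle. If $h_j$, $h^j$ are dual bases of $\ger a$, then
\[
\Gamma_\Phi(\Omega)=\sum\nolimits_jh^jh_j+\sum\nolimits_{\alpha\in\Phi}m_\alpha\,\partial h_\alpha\ .
\]
\end{Lem}

\begin{proof}
The Sugawara computation gives $[\Omega_\lambda y]=2\nu(\partial+\lambda)y$ for $y\in\ger g$. Since $\ger k$ carries a non-degenerate invariant form, it is unimodular. By (G4), the $\lambda$-bracket of $\Omega+2\nu T^\gh$ with $Q$ is therefore $2\nu(\partial+\lambda)Q$. By skew-symmetry, $Q_{(0)}$ annihilates $\Omega+2\nu T^\gh$.

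A dual pair $e\in\ger g^\alpha$, $f\in\ger g^{-\alpha}$, $\alpha\in\Phi$, contributes
\[
f_{(-1)}e+(-1)^{|e|}e_{(-1)}f=2f_{(-1)}e+(-1)^{|e|}\partial[e,f]
\]
to $\Omega$. The projection of this element is $(-1)^{|e|}\partial h_\alpha$.
\end{proof}

\section{Descent to Levi subpairs}\label{s:descent}

\subsection{Expansion about a point}

\begin{Par}
Let $R$ be a commutative $\CC$-algebra and $\mu:\ger a\to R$ a linear map. Extend $\mu$ by zero on $\ger m$ and the root spaces, so that $\mu(\ger k)=0$. In $C\otimes R[\eps,\eps^{-1}]$, set $\hat y=\eps y-\eps^{-1}\mu(y)$ for $y\in\ger g$. Then
\[
[\hat y_\lambda\hat z]=\mu([y,z])+\eps\,\widehat{[y,z]}+\eps^2\kappa(y,z)\lambda\ .
\]
Let $\bC$ be the vertex $R[\eps]$-subalgebra generated by the $\hat y$ and the ghosts. The ordered monomials in the creation operators $\hat y_{(-n)}$, $b(x)_{(-n)}$, $c^i_{(-n)}$, $n\geq1$, form an $R[\eps]$-basis of $\bC$, and $\bC[\eps^{-1}]=C\otimes R[\eps,\eps^{-1}]$. Since $\eps Q\in\bC$, this is a complex for the differential $\eps d$. Its formation commutes with change of the ring $R$.

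Modulo $\eps$, the creation operators supercommute. Hence, $\bC/\eps\bC=S(\cK)$, where $\cK$ is the free $R$-module that they span. The differential becomes the derivation which extends the following linear map of $\cK$, where $x_i$ is the basis of $\ger k$ dual to the $c^i$:
\begin{equation}\label{eq:lin}
b(x)_{(-n)}\mapsto\hat x_{(-n)}\ ,\quad\hat y_{(-n)}\mapsto\sum\nolimits_i\pm\mu([x_i,y])\,c^i_{(-n)}\ ,\quad c^i_{(-n)}\mapsto0\ .
\end{equation}
\end{Par}

\begin{Par}\label{par:principle}
We will use two general principles. First, a map of complexes of free $R[\eps]$-modules which is a quasi-isomorphism modulo $\eps$ induces a quasi-isomorphism of the $\eps$-adic completions. This follows by successive approximation in the cone.

Second, for $R=\CC$ and $\mu=0$, we have $\bC=\bigoplus_j\eps^jF_jC$. Each subcomplex $\bigoplus_i\eps^{j+i}F_{j+i}C^i$ is a direct summand of the completion, and $C$ is the direct limit of these subcomplexes as $j\to\infty$. The same applies to the subquotients of $C$ considered below. So the quasi-isomorphisms that we prove for the completions also hold for the original complexes.
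\end{Par}

Let $\mathcal I\subset\bC$ be the sum of the images of the operators $b(x)_{(-n)}$ and $\eps J(x)_{(-n)}$, for $x\in\ger k$ and $n\geq1$, where $J(x)=d\,b(x)$. This is a subcomplex. Let $\bar\bC=\bC/\mathcal I$, and define $\bar C$ in the same way.

\begin{Lem}\label{lem:reduced}
The monomials in the $\hat y_{(-n)}$, $y\in\ger a\oplus\ger n$, and the $c^i_{(-n)}$ form an $R[\eps]$-basis of $\bar\bC$. The map $\bC\to\bar\bC$ is a quasi-isomorphism after completion, and so is $C\to\bar C$. In particular, $C$ has no cohomology in negative degrees, and
\[
\cW(\ger g,\ger k)=\ker\bigl(\bar C^0\to\bar C^1\bigr)\ ,\quad\bar C^0=V/L_{\ger k}V\ .
\]
\end{Lem}

\begin{proof}
The operators defining $\mathcal I$ span a Lie superalgebra over $R[\eps]$, by (G2). Moreover, $\eps J(x)=\hat x+\eps x^\gh$ agrees with $\hat x$ up to a term without factors from $\ger g$. By induction on the number of such factors, the products of an ordered monomial in these operators with a monomial as in the statement form a basis of $\bC$. The basis elements whose first factor is non-trivial span $\mathcal I$. This proves the first claim.

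Modulo $\eps$, the quotient map is $S(\cK)\to S(\cK/\cK')$, where $\cK'$ is spanned by the $b(x)_{(-n)}$ and $\hat x_{(-n)}$, $x\in\ger k$. By \eqref{eq:lin}, $\cK'$ is a contractible subcomplex, and it is a direct summand. So the map is a quasi-isomorphism, and \ref{par:principle} applies.

Finally, a monomial of degree zero which contains a ghost contains some $b(x)_{(-n)}$. Hence, $C^0\to\bar C^0$ takes the class of the ghost-free component.
\end{proof}

Let $\bW_R(\ger g,\ger k)$ be the zeroth cohomology of the completion of $\bC$. By the lemma, it is the kernel of the differential on the completion of the free module $\bar\bC^0$. If $y\in\cW(\ger g,\ger k)$, then $\eps^Ny\in\bW_R(\ger g,\ger k)$ for large $N$. The map $\Gamma^{\ger l}$ preserves the modules $\bar\bC^0$, and extends to their completions.

\begin{Lem}\label{lem:symbol}
The space $\gr\cW(\ger g,\ger k)\subset\gr\bar C^0=S(L_{\ger p})$ consists of $\ger k[t]$-invariants. The map $\gr\Gamma_\Phi$ is the restriction from arcs in $\ger p$ to arcs in $\ger a$, and it is injective on $S(L_{\ger p})^{\ger k[t]}$. In particular, $\Gamma_\Phi$ is injective on $\cW(\ger g,\ger k)$ and preserves the filtration degree.
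\end{Lem}

\begin{proof}
For $v\in V$, we have $dv=\sum_{i,\,n\geq0}\pm x_{i(n)}v\otimes c^i_{(-n-1)}1$. So $d:\bar C^0\to\bar C^1$ preserves the filtration, and $\gr d$ is the Chevalley--Eilenberg differential of the $\ger k[t]$-module $S(L_{\ger p})$. The image of $\ger n$ in $\ger g/\ger k=\ger p$ is the orthogonal complement $\ger p'$ of $\ger a$, so $\gr\Gamma_\Phi$ is the restriction.

Let $f\neq0$ be invariant, and let $f'$ be its component of lowest degree in $L_{\ger p'}$. For $e\in\ger g^\alpha$, the part of $(e+\theta e)t^m$ which lowers this degree is a non-zero multiple of $\sum_{n>m}(h_\alpha t^{m-n})\,\partial/\partial(yt^{-n})$, for some $y\in\ger p'$. As $e$ runs through suitable bases of the positive root spaces, the $y$ form a basis of $\ger p'$. These operators annihilate $f'$. By descending induction on $n$, $f'$ is independent of $L_{\ger p'}$. Hence, $f$ restricts to $f'\neq0$.
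\end{proof}

\subsection{The descent map}

\begin{Prop}\label{prop:descent}
Let $\ger l,\ger u$ be as in \ref{par:levi}.
\begin{enumerate}
\item $\Gamma^{\ger l}$ is a homomorphism of vertex algebras $\cW(\ger g,\ger k)\to\cW(\ger l,\ger k_{\ger l})$.
\item If $\mu(h_\alpha)$ is invertible in $R$ for all roots $\alpha$ of $\ger u$, then $\Gamma^{\ger l}$ is a bijection $\bW_R(\ger g,\ger k)\to\bW_R(\ger l,\ger k_{\ger l})$.
\end{enumerate}
\end{Prop}

\begin{proof}
We have $\ger k=\ger k_{\ger l}\oplus\{z+\theta z\mid z\in\theta\ger u\}$. Define a \emph{weight} grading of the vertex algebra $C$ as follows. On $V$, use the eigenvalues of $h$. Give the ghosts of $\ger k_{\ger l}$ weight zero. Give $b(z+\theta z)$ the negative weight of $z\in\theta\ger u$, and the dual ghost the opposite weight. This also grades $\bC$.

Then $Q=Q_0+Q_+$, where $Q_+$ is a sum of terms of positive weight, and $Q_0$ is the BRST element, of weight zero, of the subalgebra $\ger k_{\ger l}\ltimes\theta\ger u$. Hence, $C_{\geq0}$ is a differential vertex subalgebra and $C_{>0}$ is an ideal in it. The quotient is $C_0$ with the differential $d_0=Q_{0(0)}$.

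Let $C_{\ger l}$ be the BRST complex of $(\ger l,\ger k_{\ger l})$. Define $\iota:C_{\ger l}\to C_0$ as the identity on the ghosts of $\ger k_{\ger l}$, and by $\iota(y)=y+y^\gh$ for $y\in\ger l$. Here, $y^\gh$ is formed with the ghosts of $\theta\ger u$. By Lemma \ref{lem:levi} and (G1), $\iota$ is a homomorphism of vertex algebras. We have $Q_0=Q_{\theta\ger u}+\iota(Q_{\ger k_{\ger l}})$, up to a total derivative. For reasons of weight, (G3) applies, so $(Q_{\theta\ger u})_{(0)}$ annihilates the image of $\iota$. Thus, $\iota$ is a chain map. We obtain homomorphisms
\begin{equation}\label{eq:zigzag}
C\xleftarrow{\ i\ }C_{\geq0}\xrightarrow{\ p\ }C_0\xleftarrow{\ \iota\ }C_{\ger l}\ ,
\end{equation}
and likewise for $\bC$. We claim that modulo $\eps$, the maps $i$ and $\iota$ are quasi-isomorphisms, and that $p$ is one under the assumption of (2).

By \eqref{eq:lin}, $\cK=\cK_{\ger l}\oplus\cK_{\ger u}$ as complexes. Here, $\cK_{\ger l}$ is the complex for $(\ger l,\ger k_{\ger l})$, and $\cK_{\ger u}$ is spanned by the remaining generators. For $d_0$, the latter splits further into the parts $\cK^-$ and $\cK^+$ of negative and positive weight, with the differentials
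\[
b(z+\theta z)_{(-n)}\mapsto\hat z_{(-n)}\ ,\quad\hat y_{(-n)}\mapsto\sum\nolimits_i\pm\mu([z_i,y])\,c^i_{(-n)}\ ,
\]
respectively. Here $z\in\theta\ger u$, $y\in\ger u$, and $z_i$ is a basis of $\theta\ger u$. The complex $\cK^-$ is contractible. So $(S(\cK),d_0)$ is homotopy equivalent to $S(\cK_{\ger l})\otimes S(\cK^+)$, compatibly with the weights. The latter has no negative weights, and its part of weight zero is $S(\cK_{\ger l})$. This proves the claim for $\iota$. It also shows that $\bC/\bC_{\geq0}$ modulo $\eps$ is a union of finitely filtered complexes with acyclic subquotients. This proves the claim for $i$.

On $\ger g^{-\alpha}\times\ger g^\alpha$, the pairing $\mu([z,y])$ is $\pm\mu(h_\alpha)(z,y)$. Under the assumption of (2), $\cK^+$ is therefore contractible, too. Let $\eta_0$ be a contraction of $(\cK_{\ger u},d_0)$ of weight zero. Only finitely many weights occur in $\cK_{\ger u}$, so the chain map $A=d\eta_0+\eta_0d$ is unipotent. Then $\eta=A^{-1}\eta_0$ is a contraction of $(\cK_{\ger u},d)$ which does not lower weights. Extend $\eta$ to a derivation of $S(\cK)$ vanishing on $\cK_{\ger l}$. Then $d\eta+\eta d$ is the polynomial degree in $\cK_{\ger u}$, which is invertible on $S(\cK)_{>0}$. So $S(\cK)_{>0}$ is acyclic, which proves the claim for $p$.

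By \ref{par:principle}, it remains to see that $H^0(\iota)^{-1}H^0(p)H^0(i)^{-1}=\Gamma^{\ger l}$. Let $\varphi$ be the composite of $C^0\to\bar C^0$ with $\Gamma^{\ger l}$. Elements of $V$ of positive weight lie in $\ger U(L_{\ger g})L_{\ger u}$, so $\varphi$ vanishes on $C^0_{>0}$. It vanishes on $dC^{-1}$, and hence also on $d_0C_0^{-1}$. The negative modes of the currents $y^\gh$ raise the conformal weight of the ghosts of $\theta\ger u$, so they do not contribute to ghost-free components. Thus, $\varphi\circ\iota$ is the quotient map $C^0_{\ger l}\to\bar C^0_{\ger l}$.

Now let $z\in C^0_{\geq0}$ be a cocycle, and write $p(z)=\iota(z')+d_0w$ for a cocycle $z'$. By the above, $\varphi(z)$ is the class of $z'$, as required. The same argument applies to the completions.
\end{proof}

For $\ger l=\ger m\oplus\ger a$, we have $\bar C^0_{\ger l}=S(L_{\ger a})$, and the currents from $\ger a$ are cocycles. Hence, $\cW(\ger m\oplus\ger a,\ger m)=\pi$. Together with Lemma \ref{lem:symbol}, this gives the following.

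\begin{Cor}\label{cor:hom}
$\Gamma_\Phi:\cW(\ger g,\ger k)\to\pi$ is an injective homomorphism of vertex algebras.
\end{Cor}

\section{The chiral Harish-Chandra isomorphism}\label{s:hc}

From now on, no root is isotropic. For a simple root $\alpha$, let $\cW_\alpha=\cW(\ger l_\alpha,\ger k\cap\ger l_\alpha)$. Let $\Gamma_\alpha,\Gamma_{-\alpha}:\cW_\alpha\to\pi$ be the homomorphisms for the two positive systems of $\ger l_\alpha$.

\subsection{Even walls}

\begin{Par}
Set
\[
\omega_\alpha=a_\alpha^2+M_\alpha\,\partial a_\alpha\ ,\quad M_\alpha=\sum\nolimits_{c>0}c\,m_{c\alpha}\ .
\]
If $\nu\neq0$, then $\omega_\alpha/2\nu(a_\alpha,a_\alpha)$ is a Virasoro vector. For $\alpha$ regular, let $J_\alpha\subset\pi$ be the vertex subalgebra generated by $\omega_\alpha$ and $\ker\alpha\subset\ger a$. Let $\tau_\alpha:J_\alpha\to J_{-\alpha}$ be induced by the reflection $s_\alpha$.

For any simple $\alpha$, the elements of $\ker\alpha$ are cocycles for $\ger l_\alpha$. By Lemma \ref{lem:sug}, the class of $\Omega$ in $\cW_\alpha$ is mapped by $\Gamma_{\pm\alpha}$ to $(\alpha,\alpha)\,\omega_{\pm\alpha}$, plus one and the same polynomial in $\ker\alpha$. So a single element of $\cW_\alpha$ is mapped to $\omega_\alpha$ and to $\omega_{-\alpha}$.
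\end{Par}

\begin{Prop}\label{prop:even}
Let $\alpha$ be regular. Then $\Gamma_\alpha(\cW_\alpha)=J_\alpha$ and $\Gamma_{-\alpha}=\tau_\alpha\circ\Gamma_\alpha$. Moreover, $\gr J_\alpha$ is the differential algebra $I_\alpha$ generated by $a_\alpha^2$ and $\ker\alpha$.
\end{Prop}

\begin{proof}
We have just seen that $J_\alpha\subset\Gamma_\alpha(\cW_\alpha)$, and clearly $I_\alpha\subset\gr J_\alpha$. By Lemma \ref{lem:symbol}, it suffices to show that every $(\ger k\cap\ger l_\alpha)[t]$-invariant function $f$ on arcs in $\ger p\cap\ger l_\alpha$ restricts to an element of $I_\alpha$. The formula for $\Gamma_{-\alpha}$ then follows, since it holds on generators.

Choose an even root vector $e\in\ger l_\alpha$ with $\langle e,e\rangle\neq0$. Restrict $f$ to arcs in $\ger a\oplus\CC(e-\theta e)$. The element $e+\theta e$ fixes $\ker\alpha$, and acts on the span of $h_\alpha$ and $e-\theta e$ with opposite non-zero eigenvalues. Let $\xi,\zeta$ be eigencoordinates on this plane. Invariance gives $f(\xi,\zeta)=f(1,\xi\zeta)$ whenever the arc $\xi$ is invertible, and hence always. On $\ger a$, the function $\xi\zeta$ is proportional to $a_\alpha^2$, so the restriction of $f$ lies in $I_\alpha$.
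\end{proof}

\subsection{Odd walls}

\begin{Par}\label{par:singlet}
Define the Schur polynomials by $\sum_j\chi_j(\gamma)z^j=\exp\bigl(\sum_{n>0}\gamma_{(-n)}z^n/n\bigr)1$. Let $q\geq1$, and let $\pi'$ be the Heisenberg algebra generated by $\gamma$, with $[\gamma_\lambda\gamma]=2(q+1)\lambda$. The vector $T=(\gamma^2+2q\,\partial\gamma)/4(q+1)$ is a Virasoro vector of central charge $c=1-6q^2/(q+1)$. The \emph{singlet algebra} $\mathcal M=W(2,2q+1)$ is the kernel in $\pi'$ of the zero mode of $e^{-\gamma/(q+1)}$. We need the following facts, \emph{cf.}~\cite{Ad} for (S1) and (S2), and \cite{AM,CMY} for (S3).
\begin{enumerate}
\item[(S1)] $\mathcal M$ is generated by $T$ and the primary vector $\chi_{2q+1}(\gamma)$.
\item[(S2)] With $L(h)$ the simple Virasoro module of central charge $c$ and weight $h$,
\[
\mathcal M=\bigoplus\nolimits_{n\geq0}L\bigl(n^2(q+1)+nq\bigr)\ ,\quad\pi'/\mathcal M=\bigoplus\nolimits_{n\geq1}L\bigl(n^2(q+1)-nq\bigr)\ .
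\]
\item[(S3)] $\pi'/\mathcal M$ is a simple $\mathcal M$-module.
\end{enumerate}

Let $\alpha$ be singular, with $\dim\ger g^\alpha=0|2q$. By Lemma \ref{lem:walls}, $\gamma=-a_\alpha$ is as above, and $T=\omega_\alpha/4(q+1)$. Set
\[
H_\alpha=\chi_{2q+1}(-a_\alpha)\ ,
\]
and let $J_\alpha\subset\pi$ be the vertex subalgebra generated by $\omega_\alpha$, $H_\alpha$ and $\ker\alpha$.
\end{Par}

\begin{Prop}\label{prop:odd}
Let $\alpha$ be singular. Then $\Gamma_\alpha(\cW_\alpha)=J_\alpha$. The isomorphism $\tau_\alpha=\Gamma_{-\alpha}\circ\Gamma_\alpha^{-1}:J_\alpha\to J_{-\alpha}$ is the identity on $\ker\alpha$, and
\[
\tau_\alpha(\omega_\alpha)=\omega_{-\alpha}\ ,\quad\tau_\alpha(H_\alpha)=-H_{-\alpha}\ .
\]
\end{Prop}

\begin{proof}
By Lemma \ref{lem:walls} and the K\"unneth formula, we may assume $\ger g=\ger{osp}(2|2q)$ and $\ger k=\ger{osp}(1|2q)$. Up to parity, $\ger p$ is the defining module of $\ger k$, and $\ger k^*\cong\bigwedge^2\ger p$.

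The quadratic invariant in $S(\ger p)$ has the form $a_\alpha^2+w$, where $w^{q+1}=0$. So the binomial expansion of $(a_\alpha^2+w)^{q+1/2}$ is a polynomial $f\in S^{2q+1}(\ger p)^{\ger k}$ with restriction $a_\alpha^{2q+1}$, \emph{cf.}~\cite{AHZ}.

By \cite{RS}, finite-dimensional $\ger k$-modules are semi-simple, and the simple ones have the same characters as the simple non-spinorial $\ger{so}(2q+1)$-modules. Therefore, $\ger p^{\otimes j}$ has as many invariants as the $j$th tensor power of the vector representation of $\ger{so}(2q+1)$. For odd $j<2q+1$, there are none. For $j=2q+1$, they form a line, which must be spanned by the symmetric tensor $f$. It follows that
\begin{equation}\label{eq:noinv}
(\ger p^{\otimes j}\otimes\ger k^*)^{\ger k}=0\quad\text{for all odd }j\leq2q-1\ .
\end{equation}

Let $v\in V$ be the symmetrisation of $f$, viewed as a polynomial in $\ger pt^{-1}$. It is $\ger k$-invariant, and $\theta v=-v$. Its symbol is $\ger k[t]$-invariant, so $dv\in F_{2q}\bar C^1$. The zero modes $J(x)_{(0)}$ and the involution $\theta$, acting trivially on ghosts, commute with $d$ and preserve the filtration of $\bar C$. If $dv\neq0$ in $\bar C^1$, its symbol would thus be a non-zero $\ger k$-invariant in $S^j(L_{\ger p})\otimes\ger k^*[t]$, for some odd $j\leq2q-1$. This contradicts \eqref{eq:noinv}. Hence, $v\in\cW_\alpha$.

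Let $\mathcal A=\Gamma_\alpha(\cW_\alpha)\subset\pi'$. This graded vertex subalgebra contains $T$. It is zero in conformal weight one, since $\ger p^{\ger k}=0$. By (S2), $\pi'/\mathcal M$ agrees with $L(1)$ in weights up to $2q+1$. A Virasoro submodule which meets $L(1)$ is non-zero in weight one, so $\Gamma_\alpha(v)\in\mathcal M$. The symbol of $\Gamma_\alpha(v)$ has odd degree, whereas all symbols from the Virasoro subalgebra $L(0)$ have even degree. By (S2) again, $H_\alpha\in\mathcal A$. So $\mathcal M\subset\mathcal A\neq\pi'$ by (S1), and $\mathcal A=\mathcal M$ by (S3).

Let $y=\Gamma_\alpha^{-1}(H_\alpha)$. By (S2), it spans the primary vectors of weight $2q+1$ in $\cW_\alpha$. The automorphism $\theta$ fixes the Virasoro vector, so $\theta y=\pm y$. The symbol of $y$ has odd degree, so $\theta y=-y$. Since $\Gamma_{-\alpha}\circ\theta=\theta\circ\Gamma_\alpha$, we obtain $\Gamma_{-\alpha}(y)=-\theta H_\alpha=-H_{-\alpha}$.
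\end{proof}

\begin{Rem}\label{rem:zero}
On the highest weight vectors of Fock modules, the zero modes of $\omega_\alpha$ and $H_\alpha$ act by polynomials in $a_\alpha$. In the shifted variable $x=a_\alpha+q$, these are
\[
x^2-q^2\quad\text{and}\quad-\frac{x(x^2-1)(x^2-4)\dotsm(x^2-q^2)}{(2q+1)!}\ .
\]
They generate the algebra of all $f\in\CC[x]$ with $f(r)=f(-r)$ for $r=1,\dotsc,q$. This is the condition found in \cite{RSSS} for invariant differential operators.
\end{Rem}

\subsection{The isomorphism}

\begin{Par}\label{def:J}
Let $J(\ger a)$ be the vertex algebra of all families $(P_\Phi)$ of elements of $\pi$, indexed by the positive systems, such that
\[
P_\Phi\in J_\alpha\quad\text{and}\quad P_{\Phi^\alpha}=\tau_\alpha(P_\Phi)\quad\text{for all }\Phi\text{ and all simple }\alpha\in\Phi\ .
\]
A family is determined by any one of its members. So for fixed $\Phi$, we may regard $J(\ger a)$ as a subalgebra of $\pi$.

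Suppose that no root is singular. Then the Weyl group $W$ of the even restricted roots preserves $\Sigma$ and the multiplicities, and acts simply transitively on the positive systems. The families are given by $P_{w\Phi}=wP_\Phi$, and
\begin{equation}\label{eq:inter}
J(\ger a)=\bigcap\nolimits_{\alpha\in\Phi\text{ simple}}J_\alpha\ .
\end{equation}
\end{Par}

\begin{Th}\label{th:main}
Let $(\ger g,\ger k,\theta)$ be anomaly-free, without isotropic restricted roots. Then $\Gamma=(\Gamma_\Phi)$ is an isomorphism of vertex algebras $\cW(\ger g,\ger k)\to J(\ger a)$.
\end{Th}

\begin{proof}
By Corollary \ref{cor:hom}, $\Gamma$ is an injective homomorphism. By \eqref{eq:trans} and Propositions \ref{prop:descent}, \ref{prop:even} and \ref{prop:odd}, its image lies in $J(\ger a)$.

Conversely, let $(P_\Phi)\in J(\ger a)$. For each $\Phi$ and each simple $\alpha\in\Phi$, there is $Y_{\Phi,\alpha}\in\cW_\alpha$ with
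\[
\Gamma_\alpha(Y_{\Phi,\alpha})=P_\Phi\ ,\quad\Gamma_{-\alpha}(Y_{\Phi,\alpha})=P_{\Phi^\alpha}\ .
\]
Let $A=S(\ger a)$, with field of fractions $E$, and let $\mu:\ger a\to A$ be the inclusion. Choose $N$ so large that all $\eps^NY_{\Phi,\alpha}$ lie in the respective modules $\bW_A$. Fix $\Phi_0$. By Proposition \ref{prop:descent} (2), there is a unique $Z\in\bW_E(\ger g,\ger k)$ with $\Gamma_{\Phi_0}(Z)=\eps^NP_{\Phi_0}$.

We claim that for all $\Phi$ and all simple $\alpha\in\Phi$,
\begin{equation}\label{eq:allwalls}
\Gamma_\Phi(Z)=\eps^NP_\Phi\ ,\quad\Gamma^{\ger l_\alpha}(Z)=\eps^NY_{\Phi,\alpha}\ .
\end{equation}
Here, $\Gamma^{\ger l_\alpha}$ is formed with the subalgebra $\ger u$ belonging to this wall of $\Phi$. Suppose that the first equation holds for $\Phi$. Over $E$, the map $\Gamma_\alpha$ is injective by Proposition \ref{prop:descent} (2), so the second equation follows from \eqref{eq:trans}. Applying $\Gamma_{-\alpha}$ gives the first equation for $\Phi^\alpha$. By induction on the number of wall crossings, the claim follows.

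In the basis of Lemma \ref{lem:reduced}, $Z$ is a power series in $\eps$ whose terms are finite linear combinations of monomials, with coefficients in $E$. Let $R$ be the localisation of $A$ at a prime ideal of height one. We show that all coefficients lie in $R$.

If the prime contains no $h_\alpha$, then all $h_\alpha$ are invertible in $R$. By Proposition \ref{prop:descent} (2), $\eps^NP_{\Phi_0}$ has a preimage in $\bW_R(\ger g,\ger k)$. By uniqueness over $E$, this preimage is $Z$.

Otherwise, the prime is generated by some $h_\alpha$, and we may take $\alpha$ to be simple for some $\Phi$. The roots $\beta$ of the corresponding $\ger u$ are not proportional to $\alpha$, so the $h_\beta$ are invertible in $R$. Hence, $\eps^NY_{\Phi,\alpha}$ has a preimage in $\bW_R(\ger g,\ger k)$ under $\Gamma^{\ger l_\alpha}$. By \eqref{eq:allwalls} and uniqueness over $E$, it is again $Z$.

Since $A$ is the intersection of these localisations, all coefficients of $Z$ lie in $A$. The differential of $Z$ vanishes over $E$, and hence over $A$, as $\bar\bC^1$ is free. Thus, $Z\in\bW_A(\ger g,\ger k)$.

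We may now specialise along the homomorphism $A\to\CC$ which vanishes on $\ger a$. We obtain a cocycle for $\mu=0$, that is, a series $\sum_j\eps^jZ_j$ with $Z_j\in F_j\bar C^0$ and $dZ_j=0$. Its image under $\Gamma_{\Phi_0}$ is $\eps^NP_{\Phi_0}$. Therefore, $Z_N\in\cW(\ger g,\ger k)$ and $\Gamma_{\Phi_0}(Z_N)=P_{\Phi_0}$. This proves the theorem.
\end{proof}

\section{Identification with $W$-algebras}\label{s:W}

\subsection{Principal $W$-algebras}

\begin{Par}\label{par:miura}
Let $\ger f$ be a simple Lie algebra, with Cartan subalgebra $\ger t$, Weyl group $W$ and normalised invariant form. We recall the following from \cite{FF,FBZ,Ar,Ge}. For every $k\in\CC$, the Miura map embeds the principal $W$-algebra $W^k(\ger f)$ into the Heisenberg algebra of $\ger t$ for the form $(k+h^\vee)(\cdot,\cdot)$. The symbols of its image make up the ring $I$ of functions on arcs in $\ger t^*/W$. For each simple root $\beta$, the image lies in the subalgebra generated by $\ker\beta$ and
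\[
(\beta^\vee)^2+2(t_\beta-1)\,\partial\beta^\vee\ ,\quad t_\beta=\tfrac12(k+h^\vee)(\beta^\vee,\beta^\vee)\ .
\]
\end{Par}

\begin{Cor}\label{cor:W}
Assume that $\Sigma$ is reduced and irreducible, spans $\ger a^*$, and has no singular roots. Let $\ger f$ be the simple Lie algebra with root system $\Sigma$, and $m$ the value of $m_\alpha$ on the long roots. Then $\cW(\ger g,\ger k)\cong W^k(\ger f)$, where $k+h^\vee=1-\frac12m$.
\end{Cor}

\begin{proof}
Identify $\ger a$ with $\ger t$ by sending each $a_\alpha$ to the negative of the corresponding coroot $\beta^\vee$. The forms $\nu(\cdot,\cdot)$ and $(k+h^\vee)(\cdot,\cdot)$ are $W$-invariant. By Lemma \ref{lem:walls} (3), they agree on $a_\alpha$ for long $\alpha$, so they are equal. The same lemma now gives $t_\beta=1-\frac12m_\alpha$ for all $\alpha$. Hence, $\omega_\alpha$ is the element displayed in \ref{par:miura}, and $W^k(\ger f)\subset J(\ger a)$ by \eqref{eq:inter}.

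By Proposition \ref{prop:even}, $\gr J(\ger a)\subset\bigcap_\alpha I_\alpha$, where $\alpha$ runs through the simple roots. It remains to show that this intersection lies in $I$. Let $f$ belong to it. Then $f$ is $W$-invariant. Since $\ger a^*\to\ger a^*/W$ is an \'etale Galois cover over the regular set, $f$ descends to the arcs in $\ger a^*/W$ which start outside the discriminant. Now $f\in I_\alpha$ is a function on arcs in $\ger a^*/s_\alpha$, and $\ger a^*/s_\alpha\to\ger a^*/W$ is \'etale at the generic point of the wall of $\alpha$. Every wall is conjugate to a simple one, so $f$ has no pole along the discriminant. As $I$ is a polynomial ring, $f\in I$.
\end{proof}

\begin{Par}
For a simple Lie algebra $\ger g$, the pair is anomaly-free if and only if $B_{\ger k}$ is proportional to $B_{\ger g}|_{\ger k}$. Inspecting Cartan's list and adding the group type, we obtain the following table.
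\[
\begin{array}{l|c|c|c}
(\ger g,\ger k)&\Sigma&m&k+h^\vee\\\hline
(\ger{sl}_n,\ger{so}_n)&A_{n-1}&1&1/2\\
(\ger{so}_{2n},\ger{so}_n\oplus\ger{so}_n)&D_n&1&1/2\\
(\ger e_6,\ger{sp}_8),\ (\ger e_7,\ger{sl}_8),\ (\ger e_8,\ger{so}_{16})&E_6,\ E_7,\ E_8&1&1/2\\
(\ger{sl}_{2n},\ger{sp}_{2n})&A_{n-1}&4&-1\\
(\ger{sp}_{4n},\ger{sp}_{2n}\oplus\ger{sp}_{2n})&C_n&3&-1/2\\
(\ger e_6,\ger f_4)&A_2&8&-3\\
(\ger{so}_{n+1},\ger{so}_n)&A_1&n-1&(3-n)/2\\
(\ger f\oplus\ger f,\ger f)&\text{that of }\ger f&2&0
\end{array}
\]
The only further case is $(\ger f_4,\ger{so}_9)$, of type $BC_1$. There, Proposition \ref{prop:even} gives the Virasoro algebra of central charge $368/5$.

Odd variables can cancel an anomaly. The pair $(\ger g_2,\ger{so}_4)$ is anomalous, but $(G(3),D(2,1;3))$ is not. For the latter, $\Sigma=G_2$, with root spaces of dimension $1|0$ (long) and $1|2$ (short), \emph{cf.}~the table in \cite{Sh}. So its reduction is $W^k(\ger g_2)$ with $k+h^\vee=\frac12$.
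\end{Par}

\subsection{A family with odd walls}

\begin{Par}
Let $(\ger g,\ger k)=(\ger{gl}(m|2n),\ger{osp}(m|2n))$, with the supertrace form. Then $\nu=2$. There is a basis $u_1,\dotsc,u_{m+n}$ of $\ger a$ with $(u_i,u_j)=\delta_{ij}/d_i$, where $d_i=1$ for $i\leq m$ and $d_i=-2$ for $i>m$. The roots are given by $h_\alpha=u_i-u_j$, and $m_\alpha=d_id_j$. Such a root is singular when $d_i\neq d_j$.

A positive system $\Phi$ is an ordering $i_1,\dotsc,i_{m+n}$ of the indices. Consider the pseudo-differential operator
\[
\mathcal L_\Phi=(\partial+u_{i_1})^{d_{i_1}}\dotsm(\partial+u_{i_{m+n}})^{d_{i_{m+n}}}\ ,
\]
with coefficients in the commutative differential algebra $S(L_{\ger a})$. This is the Miura operator of Proch\'azka and Rap\v c\'ak \cite{PR}, for special values of their parameters.
\end{Par}

\begin{Prop}
Every coefficient of the family $(\mathcal L_\Phi)$ lies in $J(\ger a)$. Hence, the coefficients of the Berezinian $\mathrm{Ber}(\zeta+X)$, $X\in\ger p$, expanded at $\zeta=\infty$, lift to $\cW(\ger g,\ger k)$.
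\end{Prop}

\begin{proof}
Let $\alpha$ be simple, with $h_\alpha=E=u-v$, where $u$, $v$ belong to adjacent factors. The remaining $u_j$ lie in $\ker\alpha$. So it suffices to show that the product of these two factors has coefficients in $J_\alpha$, and that $\tau_\alpha$ reverses their order. For regular $\alpha$, the latter is clear.

If both exponents are $1$, then $(\partial+u)(\partial+v)=(\partial+\frac12(u+v))^2-\omega_\alpha$, and $u+v\in\ker\alpha$.

In the other cases, we represent $\sum_{j\geq0}A_j\partial^{-j-1}$ by the kernel $\sum_jA_j(z)(z-w)^j/j!$, where $A(z)=e^{z\partial}A$. Then $(\partial+v)^{-2}$ has the kernel $(z-w)\exp(-\int_w^zv)$.

Let the exponents be $1$ and $-2$. Then $q=1$, $[E_\lambda E]=\lambda$, and $\mathcal M$ is the kernel of the zero mode of the free fermion $\psi^*=e^E$. Let $\psi=e^{-E}$. Up to the common factor $\exp\int_w^z(u-2v)$, which involves only $\ker\alpha$, the kernels of $(\partial+u)(\partial+v)^{-2}$ and $(\partial+v)^{-2}(\partial+u)$ are
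\begin{align*}
\bigl(1+(z-w)E(z)\bigr)e^{-\int_w^zE}&=-(z-w)^2\,\partial\psi(z)\psi^*(w)1\ ,\\
\bigl(1+(z-w)E(w)\bigr)e^{-\int_w^zE}&=(z-w)^2\,\psi(z)\partial\psi^*(w)1\ .
\end{align*}
The zero mode of $\psi^*$ annihilates $\partial\psi$ and $\psi^*$, so the first kernel has coefficients in $\mathcal M$. The assignment $\partial\psi\mapsto-\psi$, $\psi^*\mapsto\partial\psi^*$ is an isomorphism of symplectic fermion algebras, and it maps the first kernel to the second. At $w=0$, the coefficients of $z^2$ are $-\frac18\omega_\alpha$ and $-\frac18\omega_{-\alpha}$, and those of $z^3$ both have the symbol $\frac13E^3$. Since $H_\alpha$ spans the primary vectors of weight $3$, this isomorphism restricts to $\tau_\alpha$ on $\mathcal M$. The opposite order of the factors is covered by $\tau_{-\alpha}=\tau_\alpha^{-1}$.

Finally, let both exponents be $-2$. Then $[E_\lambda E]=-2\lambda$, and $T=-\frac14\omega_\alpha$ has central charge $25$. The vertex operators $V_r=e^{rE}$ are primary of weight $2r-r^2$. Up to a factor involving only $\ker\alpha$, the kernel of $(\partial+u)^{-2}(\partial+v)^{-2}$ is
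\[
K=\int_w^z(z-s)(s-w)\,e^{\frac12\int_w^sE-\frac12\int_s^zE}\,ds=(z-w)^{\frac12}\int_w^zV_{-\frac12}(z)V_1(s)V_{-\frac12}(w)1\,ds\ .
\]
Since $V_1$ has weight one and the integrand vanishes at both ends, the Virasoro modes $L_j$, $j\geq0$, act on $K$ by differential operators in $z,w$ with polynomial coefficients. So they preserve the span of the coefficients of $K$. By the symmetry $s\mapsto z+w-s$, this span is zero in weight one.

The quotient of the Heisenberg algebra of $E$ by the subalgebra generated by $T$ has the character of the Verma module of weight $1$. At $c=25$, that Verma module is simple by the Kac determinant formula, so the quotient is isomorphic to it. A non-zero $L_{\geq0}$-stable subspace of the quotient therefore meets weight one. Hence, the coefficients of $K$ lie in the subalgebra generated by $T$.

The last statement follows from Theorem \ref{th:main} and Lemma \ref{lem:symbol}, since $\mathrm{Ber}(\zeta+X)$ restricts to $\prod_i(\zeta+u_i)^{d_i}$ on $\ger a$.
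\end{proof}

\appendix
\section{Ghosts and the BRST differential}\label{s:app}

Let $\ger q$ be a super-vector space with homogeneous basis $x_i$. The ghost system $\Lambda(\ger q)$ is the vertex superalgebra freely generated by $b(x)$, $x\in\ger q$, and $c^i$. Here, $b(x_i)$ and $c^i$ have the parity opposite to that of $x_i$. The only non-zero brackets are $[c^i{}_\lambda b(x_j)]=\delta_{ij}$ and their skew-symmetric counterparts. The generators $b(x)$ and $c^i$ have cohomological degree $-1$ and $1$. They are primary of weight $1$ and $0$ for the standard conformal vector $T^\gh$.

The following facts are standard consequences of Wick's formula, \emph{cf.}~\cite{FGZ} and, for the signs in the graded case, \cite[\S2]{KW}.
\begin{enumerate}
\item[(G1)] Let a Lie superalgebra act linearly on $\ger q$. Then its elements $y$ define currents $y^\gh\in\Lambda(\ger q)$, bilinear in $b$ and $c$, which act on these generators as on $\ger q$ and $\ger q^*$. They satisfy the affine relations at the level $\str_{\ger q}(yy')$.
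\item[(G2)] For a subalgebra $\ger q\subset\ger g$, let
\[
Q_{\ger q}=\sum\nolimits_i{:}\bigl(x_i+\tfrac12x_i^\gh\bigr)c^i{:}\ \in V^\kappa(\ger g)\otimes\Lambda(\ger q)\ .
\]
Then $d=(Q_{\ger q})_{(0)}$ is an odd derivation of degree one, and $J(x):=d\,b(x)=x+x^\gh$. We have $d^2=0$ if and only if $\kappa|_{\ger q}=-B_{\ger q}$. In this case, $[J(x)_\lambda J(y)]=J([x,y])$, and the $J(x)$ act on the $b(y)$ by the adjoint representation.
\item[(G3)] Let $y\in\ger g$ normalise $\ger q$, and assume $\kappa(y,z)=\str_{\ger q}(\ad y\ad z)=0$ for all $z\in\ger q$. Then $d(y+y^\gh)=0$.
\item[(G4)] If $\ger q$ is unimodular, then the cubic term of $Q_{\ger q}$ is primary of weight one for $T^\gh$.
\end{enumerate}

\end{document}
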